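# Linear periods for GL(p)×GL(q): wave-front sets, Langlands parameters and the unitary dual

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $F$ be a non-archimedean local field of characteristic zero. Put $G_n=\mathrm{GL}_n(F)$, $\nu=|\det|$, and $H_{p,q}=G_p\times G_q\subset G_{p+q}$. Representations are smooth, complex and, unless they are function spaces, of finite length. A representation $\pi$ is *$(H_{p,q},\chi)$-distinguished* if $\mathrm{Hom}_{H_{p,q}}(\pi,\chi)\ne0$. For a character $\alpha$ of $F^\times$, write $\alpha_l=\alpha\circ\det$ on $G_l$, and $\mu_\alpha=\alpha_p\otimes\alpha_q^{-1}$ on $H_{p,q}$.

### Previous results

Matringe [M1, Theorems 3.1 and 3.2] determined which maximal Levi subgroups can distinguish a generic representation: one must have $|p-q|\le1$, and $p=q$ for a discrete series. The best later results that I know of are the following.

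* For $|p-q|\le 1$, distinguished generic representations were classified in [M2], and distinguished standard modules in [ALMSY]. The latter paper also treats twisted periods and extends Matringe's bound to inner forms.
* Yang [Y] classified the distinguished irreducible unitary representations for $p=q$ and $\chi=1$. He also extended the restriction on $(p,q)$ to essentially Speh representations, and obtained results on ladder representations.
* For $q=1$ all distinguished irreducible representations are known [P], [V], [S].
* Multiplicity one holds for all $p,q,\chi$ [JR], [LLX].
* For real groups, Gourevitch and Sayag proved that the nilpotent orbit attached to a representation distinguished by a spherical subgroup meets $\mathfrak h^\perp$. They conjectured non-archimedean analogues [GS, §10].

### New results

Our first theorem extends Matringe's bound to all irreducible representations. Let $\lambda(\pi)$ be the partition of $n$ formed by the orders of the successive highest derivatives of $\pi$. It labels the maximal nilpotent orbit in the wave-front set of $\pi$ [MW, II.2]. Let $\mathrm{odd}(\lambda)$ be the number of odd parts of $\lambda$.

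**Theorem A.** *Let $\pi$ be an irreducible representation of $G_{p+q}$ and $\chi$ any character of $H_{p,q}$. If $\pi$ is $(H_{p,q},\chi)$-distinguished, then*
$$|p-q|\le \mathrm{odd}(\lambda(\pi)).$$
*For every partition $\lambda$, equality is attained by some $\pi,p,q,\chi$ with $\lambda(\pi)=\lambda$.*

Matringe's bound is the case $\lambda=(n)$. A nilpotent element of $\mathfrak h_{p,q}^\perp$ has Jordan chains that alternate between $F^p$ and $F^q$. So the inequality says exactly that the orbit $\lambda(\pi)$ meets $\mathfrak h_{p,q}^\perp$. This is the non-archimedean Gourevitch–Sayag statement for these pairs.

Let $\phi_\pi$ be the Langlands parameter of $\pi$, a representation of $W_F\times \mathrm{SL}_2(\mathbb C)$.

**Theorem B.** *Let $p\ge q$. If an irreducible representation $\pi$ is $(H_{p,q},\mu_\alpha)$-distinguished, then*
$$\phi_\pi=\phi_{\alpha_{p-q}}\oplus\phi'$$
*with $\phi'$ symplectic of dimension $2q$.*

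For $\delta$ essentially square-integrable, let $U(\delta,l)$ be the Langlands quotient of $\delta\nu^{(l-1)/2}\times\dots\times\delta\nu^{(1-l)/2}$. By Tadić [T], an irreducible unitary $\pi$ is a product $\prod_i U(\delta_i,l_i)$, unique up to order, where the exponents of the $\delta_i$ lie in $(-\frac12,\frac12)$. Put
$$\phi_l(\pi)=\bigoplus_{l_i=l}\phi_{\delta_i}.$$
We say that $\pi$ is of *symplectic type* if every $\phi_l(\pi)$ is symplectic.

**Theorem C.** *Let $d=p-q\ge0$ and let $\alpha$ be any character. An irreducible unitary representation $\pi$ of $G_{p+q}$ is $(H_{p,q},\mu_\alpha)$-distinguished if and only if $\pi\cong\tau\times\sigma$, where $\sigma$ is unitary of symplectic type and one of the following holds.*

*(a) $\tau=\alpha_d$, with $\alpha$ unitary if $d>0$. (For $d=0$ the factor $\tau$ is absent.)*

*(b) $\alpha=\eta\nu^{s/2}$ with $\eta^2=1$, $s\in\mathbb Z$ and $sd=0$, and $\tau=\eta_{l_1}\times\dots\times\eta_{l_k}$ with positive $l_i\in d+|s|+2\mathbb Z_{\ge0}$. Here $k$ is odd if $d>0$, and $k$ is even if $s\ne0$.*

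**Corollary D.** *An irreducible unitary representation of $G_{2m}$ has a Shalika model if and only if it is of symplectic type.*

Yang's classification is the case $d=0$, $\alpha=1$ of Theorem C. Theorem B removes the restrictions on $(p,q)$ in the results quoted above. Outside the unitary dual we obtain necessary conditions, not a classification.

There are two new arguments. For Theorem A, the output of the geometric lemma is assembled into an alternating matrix over $\mathbb C[T]$, two of whose minors are then compared. For Theorem B, we enlarge a standard module by a character in order to change $(p,q,\alpha)$, which eliminates the orbits that obstruct an induction. Theorem C follows from Theorem B by the method of highest derivatives used in [M3] and [Y].

## 2. Preliminaries

### 2.1 Segments

For $\rho$ cuspidal, $\mathrm{Re}\,\rho$ is the real number $e$ such that $\nu^{-e}\rho$ is unitary. A segment $\Delta=\{\rho,\rho\nu,\dots,\rho\nu^{l-1}\}$, with $\rho$ a cuspidal representation of $G_r$, has *length* $l(\Delta)=l$ and *cuspidal degree* $r$. Its *lower and upper ends* are
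$$a(\Delta)=\rho\nu^{-1/2},\qquad b(\Delta)=\rho\nu^{l-1/2}.$$
A *singleton* is a segment of length one.

Let $Z(\Delta)$ and $L(\Delta)$ be the irreducible subrepresentation and the irreducible quotient of $\rho\times\dots\times\rho\nu^{l-1}$. We use the following facts; for (F1) and (F2) see [BZ] and [Z].

**(F1)** The nonzero Jacquet modules of $Z(\Delta)$ and $L(\Delta)$ along maximal parabolic subgroups are
$$Z(\Delta^{\rm low})\otimes Z(\Delta^{\rm up})\quad\text{and}\quad L(\Delta^{\rm up})\otimes L(\Delta^{\rm low}),$$
where $\Delta$ is cut into a lower and an upper part. The Jacquet module of a product has a filtration whose quotients are the products, in the same order, of the Jacquet modules of the factors.

**(F2)** Let $\mathfrak m=\Delta_1+\dots+\Delta_t$ be a multisegment.

If $\mathrm{Re}\,a(\Delta_i)$ is nondecreasing in $i$, then Zelevinsky's irreducible representation $Z(\mathfrak m)$ is a quotient of $Z(\Delta_1)\times\dots\times Z(\Delta_t)$. The part $\lambda_j(Z(\mathfrak m))$ is the sum of the cuspidal degrees of the segments of length $\ge j$.

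If $\mathrm{Re}\,b(\Delta_i)$ is nonincreasing in $i$, then $\Pi(\mathfrak m)=L(\Delta_1)\times\dots\times L(\Delta_t)$ is the standard module of $\mathfrak m$. It has a unique irreducible quotient, with parameter $\phi(\mathfrak m)=\bigoplus_i\phi_{L(\Delta_i)}$. Its twist by $g\mapsto{}^tg^{-1}$ is $\Pi(\mathfrak m^\vee)$.

**(F3)** [BLM, Théorème 3.1] The product $Z(\Delta)\times L(\Delta')$ is irreducible, so that its factors commute, unless $b(\Delta)=a(\Delta')$ or $a(\Delta)=b(\Delta')$.

**(F4)** An essentially square-integrable representation $\delta$ of $G_{p+q}$, with $p+q\ge2$, is $(H_{p,q},\mu_\alpha)$-distinguished if and only if $p=q$ and $\phi_\delta$ is symplectic. See [M1, Theorem 3.1 and §6], and [G] or [ALMSY, §3.1] for the independence of $\alpha$.

### 2.2 A notation for twisted periods

Fix a character $\omega$ of $F^\times$ and write $\pi^*=\pi^\vee\otimes\omega$. We use the same notation for characters and segments.

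Let $x$ and $y=x\nu^d$ be characters of $F^\times$, with $d\in\mathbb Z$. A representation of $G_n$ is called **$(x,y)$-distinguished** if $p=(n+d)/2$ and $q=(n-d)/2$ are nonnegative integers and the representation is distinguished by
$$(H_{p,q},\ \alpha_p\otimes\alpha^*_q),\qquad\text{where }\alpha=x\nu^{d/2}.$$
Every character of $H_{p,q}$ arises in this way for some $\omega$. The characters $\mu_\alpha$ correspond to $\omega=1$. For $n=0$ the condition forces $x=y$. Exchanging the two blocks shows that
$$(x,y)\text{-distinguished}\iff(x^*,y^*)\text{-distinguished}.\tag{2.1}$$

The next three lemmas are standard tools (compare [M1] and [Y]) written in this notation.

**Lemma 1.** *(i) If $\pi_1$ is $(z,y)$-distinguished and $\pi_2$ is $(x,z)$-distinguished, then $\pi_1\times\pi_2$ is $(x,y)$-distinguished.*

*(ii) Let $\pi_i$ be a representation of $G_{n_i}$ whose Jacquet modules are filtered by tensor products, as in (F1). Suppose that $\pi_1\times\pi_2$ is $(x,y)$-distinguished. Then there are $k\ge0$, a character $z$, and graded pieces $A\otimes B$ of $r_{(n_1-k,k)}\pi_1$ and $B'\otimes C$ of $r_{(k,n_2-k)}\pi_2$, such that $A$ is $(z,y)$-distinguished, $C$ is $(x,z)$-distinguished, and $\mathrm{Hom}_{G_k}(B\otimes B',\omega)\neq0$.*

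*Proof.* Write $F^n=V_+\oplus V_-$ and $H=\mathrm{GL}(V_+)\times \mathrm{GL}(V_-)$. The $H$-orbit of an $n_1$-dimensional subspace $W$ is determined by $r_\pm=\dim (W\cap V_\pm)$. Put $k=n_1-r_+-r_-$ and $s_\pm=\dim V_\pm-r_\pm-k$.

Let $P$ be the stabilizer of $W$. Then $P\cap H$ is the subgroup of $P_{(r_+,k,s_+)}\times P_{(r_-,k,s_-)}$ in which the two middle blocks are equal. Write the diagonal blocks as $(a_\pm,g,b_\pm)$. The modulus character is
$$\delta_{P\cap H}=\prod_\pm \nu(a_\pm)^{k+s_\pm}\,\nu(g)^{s_\pm-r_\pm}\,\nu(b_\pm)^{-k-r_\pm}.$$

In the filtration of $\pi_1\times\pi_2$ by $H$-orbits, this orbit contributes
$$\mathrm{Hom}_{P\cap H}(\pi_1\otimes\pi_2,\ \chi\,\delta_{P\cap H}\,\delta_P^{-1/2}),\qquad \chi=\alpha_p\otimes\alpha_q^*.$$
The unipotent radical of $P\cap H$ maps onto that of $P_{(n_1-k,k)}\times P_{(k,n_2-k)}$. So the contribution is the space of functionals on the normalized Jacquet module $r_{(n_1-k,k)}\pi_1\otimes r_{(k,n_2-k)}\pi_2$ that transform by
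$$\chi\cdot\left(\frac{\nu(a_+)}{\nu(a_-)}\right)^{(s_+-s_-)/2}\left(\frac{\nu(b_+)}{\nu(b_-)}\right)^{-(r_+-r_-)/2}.$$
This gives (ii), with $z=x\nu^{s_+-s_-}$. The orbits with $k=0$ are closed, so they give quotients of $\pi_1\times\pi_2$. This gives (i). ∎

**Lemma 2.** *If $\sigma$ is irreducible and $\tau$ is $(x,y)$-distinguished, then $\sigma\times\tau\times\sigma^*$ is $(x,y)$-distinguished.*

*Proof.* We recall the argument of Blanc and Delorme [BD], which is unaffected by the character $\chi$ of $H$. Let $R=\mathbb C[X^{\pm1}]$, $\xi=X^{\mathrm{val}\circ\det}$, and
$$J=(\sigma\xi\times\tau\times\sigma^*\xi^{-1})\otimes\chi^{-1}.$$
Let $\theta$ act by $\pm1$ on $V_\pm$. The flags $W_1\subset W_2$ with $\theta W_1\oplus W_2=F^n$ form an open $H$-orbit. Its stabilizer is $G_k\times H_{p-k,q-k}$, where $k=\dim W_1$. Integration over this orbit gives a nonzero invariant $R$-linear map $J_0\to R$, where $J_0$ consists of the sections supported on it.

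For any other orbit, split the flag and its image under $\theta$ simultaneously:
$$F^n=\bigoplus_{1\le i,j\le3}V_{ij},\qquad\theta V_{ij}=V_{ji}.$$
By Shapiro's lemma, the $H$-homology of the corresponding subquotient of $J$ is the homology of the reductive part of the stabilizer, with coefficients in a twisted Jacquet module.

Let $\varpi$ be a uniformizer. The element acting on $V_{ij}$ by $\varpi^{4-i-j}$ is central in this reductive group, so it acts trivially on homology. On the coefficients it acts as $X^N$ times an operator satisfying a polynomial equation over $\mathbb C$, where
$$N=2\dim (V_{11}\oplus V_{33})+\dim(V_{12}\oplus V_{32})>0.$$
Hence this homology is killed by a nonzero element of $R$. So are the kernel and cokernel of $(J_0)_H\to J_H$.

It follows that $J$ has a nonzero invariant $R$-linear map to $R$. Divide it by the largest possible power of $X-1$ and put $X=1$. ∎

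Write $\pi^{[k]}=\nu^{1/2}\pi^{(k)}$ for the shifted Bernstein–Zelevinsky derivative.

**Lemma 3.** *Let $\pi$ be $(x,y)$-distinguished, with $p\ge1$. Then for some $k\ge1$, either*

* *$k$ is odd and $\pi^{[k]}$ is $(x\nu^{1/2},y\nu^{-1/2})$-distinguished, or*
* *$k$ is even and $\pi^{[k]}$ is $(x\nu^{-1/2},y\nu^{-1/2})$-distinguished.*

*Proof.* Let $P_n$ be the mirabolic subgroup fixing a nonzero linear form that vanishes on $V_-$. Then $P_n\cap H=H_{p-1,q}\ltimes F^{p-1}$. The restriction $\pi|_{P_n}$ has a filtration with quotients $(\Phi^+)^{k-1}\Psi^+\pi^{(k)}$. For characters $\beta,\gamma$ of the two blocks,
$$\mathrm{Hom}_{P_n\cap H}(\Psi^+\tau,\beta\otimes\gamma)=\mathrm{Hom}_{H_{p-1,q}}(\nu^{1/2}\tau,\beta\otimes\gamma),$$
$$\mathrm{Hom}_{P_n\cap H}(\Phi^+\sigma,\beta\otimes\gamma)=\mathrm{Hom}_{P_{n-1}\cap H_{p-1,q}}(\sigma,\beta\nu^{-1/2}\otimes\gamma\nu^{1/2}).$$
In the second formula $P_{n-1}$ fixes a linear form on the other block, and the space is zero if $q=0$.

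The first formula is immediate. For the second, $\Phi^+\sigma$ is a space of sections over the nonzero linear forms on $F^{n-1}$. Taking $F^{p-1}$-coinvariants restricts these sections to the nonzero forms on $V_-$. Those form one orbit, with fibre $\nu^{1/2}\sigma$, and the stabilizer has modulus character $1\otimes\nu$. Frobenius reciprocity gives the formula.

Now iterate. The roles of the two blocks alternate, so two consecutive twists cancel. ∎

## 3. Proof of Theorem A

In this section $\omega$ is arbitrary. As in the work of Mitra, Offen and Sayag on symplectic periods [MOS], we start from the Zelevinsky classification.

**Lemma 4.** *Let $\Delta\ne\emptyset$ have cuspidal degree $r>1$. If $Z(\Delta)$ is $(x,y)$-distinguished, then $x=y$ and $r$ is even.*

*Proof.* Since $Z(\Delta)$ is not a character, $p,q\ge1$. By (2.1) we may assume $d\le0$. The only nonzero derivative of positive order has order $r$. It is $Z(\Delta^-)$, where $\Delta^-$ is $\Delta$ without its top element.

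By Lemma 3, $\nu^{1/2}Z(\Delta^-)$ is distinguished with block difference $d-1$ if $r$ is odd, and $d$ if $r$ is even. This difference is zero, by induction or because $\Delta^-=\emptyset$. Since $d\le 0$, the lemma follows. ∎

Let $\pi=Z(\Delta_1+\dots+\Delta_t)$ be $(x,y)$-distinguished, with $y=x\nu^d$. Order the segments so that $\mathrm{Re}\,a(\Delta_i)$ is nondecreasing. We may assume $d\neq0$. By (F2), $Z(\Delta_1)\times\dots\times Z(\Delta_t)$ is $(x,y)$-distinguished.

### Step 1. Cutting the segments

We claim that each $\Delta_i$ can be cut, from bottom to top, into possibly empty segments $\Delta_{i1},\dots,\Delta_{it}$, and that there are characters $z_0=y,z_1,\dots,z_t=x$, such that
$$\Delta_{ji}=\Delta_{ij}^*\quad(i\ne j),\qquad Z(\Delta_{ii})\text{ is }(z_i,z_{i-1})\text{-distinguished}.\tag{3.1}$$

This holds for a distinguished product in any order, by induction on $t$. Apply Lemma 1(ii) with $\pi_1=Z(\Delta_1)$. Then
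$$A=Z(\Delta_{11}),\quad B=Z(\Delta_1\smallsetminus\Delta_{11}),\quad B'=\prod_{j\ge2}Z(\Delta_{j1}),\quad C=\prod_{j\ge2}Z(\Delta_j\smallsetminus\Delta_{j1}),$$
where $\Delta_{j1}$ is a lower part of $\Delta_j$. The pairing embeds $B$ in $\prod_{j\ge2}Z(\Delta_{j1}^*)$. By Frobenius reciprocity and (F1), the segments $\Delta_{j1}^*$ cut $\Delta_1\smallsetminus\Delta_{11}$ from bottom to top. Now apply the induction hypothesis to $C$.

Discard all $\Delta_i$ of even cuspidal degree. By Lemma 4, (3.1) still holds for the remaining segments, with the same $x$ and $y$, and every nonempty $\Delta_{ii}$ consists of characters. Put
$$\kappa_j=\#\{i: l(\Delta_i)\ge j\}.$$
Then $\kappa_j\equiv\lambda_j(\pi)\pmod 2$. So we must show that at least $|d|$ of the $\kappa_j$ are odd.

### Step 2. A path from $x$ to $y$

A *step from $z$ to $z'$* is a segment of characters whose ends $(a,b)$ are either $(z,z')$ (an *up* step) or $(z^*,z'^*)$ (a *down* step). We allow steps of length zero, with prescribed ends $a=b$. A step of length $l$ has $z'=z\nu^{l}$ if it is up, and $z'=z\nu^{-l}$ if it is down.

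Suppose $\Delta_{ii}\neq\emptyset$. Write $Z(\Delta_{ii})=\xi\circ\det$, and let $(p_i,q_i)$ be its block sizes in (3.1).

* If $q_i=0$, then $\Delta_{ii}$ is an up step from $z_i$ to $z_{i-1}$.
* If $p_i=0$, it is a down step from $z_i$ to $z_{i-1}$.
* If $p_i,q_i>0$, then $\xi=\xi^*=z_i\nu^{(p_i-q_i)/2}$. Cut $\Delta_{ii}$ into three parts, of lengths $\min(p_i,q_i)$, $|p_i-q_i|$ and $\min(p_i,q_i)$. The two outer parts are exchanged by $*$. The middle part is a step from $z_i$ to $z_{i-1}$, and we keep it even if its length is zero.

Taken in order of decreasing $i$, these steps lead from $x$ to $y$. Insert extra steps of length zero so that up and down steps alternate and the total number $K$ of steps is even. Call the steps $E_1,\dots,E_K$. Then
$$a(E_{k+1})=b(E_k)^*,\qquad \sum_{k=1}^K(-1)^{k-1}l(E_k)=\pm d.\tag{3.2}$$
Adjoin a symbol $E_{K+1}$, with $a(E_{K+1})=b(E_K)^*$.

Let $\mathcal P$ be the set of *pieces*, regarded as distinct labelled objects. It consists of the steps $E_1,\dots,E_K$ and of the *paired pieces*: the nonempty $\Delta_{ij}$ with $i\ne j$, and the outer parts above.

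For a paired piece $P$, let $\hat P$ be its partner. For a step, put $\hat E_k=E_{k+1}$. Then $P\mapsto\hat P$ is a bijection from $\mathcal P$ onto $(\mathcal P\cup\{E_{K+1}\})\smallsetminus\{E_1\}$, and
$$a(\hat P)=b(P)^*.\tag{3.3}$$
If $P$ is a piece of $\Delta_i$ other than the top one, let $P^+$ be the next piece of $\Delta_i$. Thus $a(P^+)=b(P)$.

Give the pieces of $\Delta_i$ the *level* $h=i$. Give the inserted steps and $E_{K+1}$ non-integral levels such that $h(E_1)>\dots>h(E_{K+1})$. The key property is
$$P^+=\hat Q\quad\Longrightarrow\quad h(\hat P)<h(Q).\tag{3.4}$$

To prove it, for a piece $R$ put $\mathrm{out}(R)=h(\hat R)$, and $\mathrm{in}(R)=h(Q)$ where $\hat Q=R$. Put $\mathrm{in}(E_1)=+\infty$. For the pieces of $\Delta_i$:

* $\mathrm{in}=\mathrm{out}=j$ for $\Delta_{ij}$ with $j\neq i$;
* $\mathrm{in}=\mathrm{out}=i$ for an outer part of $\Delta_{ii}$;
* $\mathrm{out}<i<\mathrm{in}$ for the step.

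The two outer parts are separated by the step. Hence $\mathrm{out}(P)<\mathrm{in}(P^+)$ in every case, which is (3.4).

### Step 3. An alternating matrix

Take the free $\mathbb C[T,u]$-module with basis $e_Q$, for $Q\in\mathcal P\cup\{E_{K+1}\}$. Let $e_Q\wedge e_{Q'}$ be the matrix with entry $1$ at $(Q,Q')$, entry $-1$ at $(Q',Q)$, and zeros elsewhere. Choose one member $P$ from each pair of paired pieces, and define
$$S=\sum_{\text{pairs}}T^{l(P)}e_P\wedge e_{\hat P}+\sum_{k=1}^K T^{l(E_k)}e_{E_k}\wedge e_{E_{k+1}}+u\sum_{P^+\text{ defined}}e_{P^+}\wedge e_{\hat P}.$$
This is an alternating matrix of odd size. Consider three square submatrices:

* $M$: delete row $E_{K+1}$ and column $E_1$;
* $M'$: delete row and column $E_{K+1}$;
* $M''$: delete row and column $E_1$.

For $Q\in\mathcal P$, column $\hat Q$ of $M$ has the form
$$\pm T^{l(Q)}e_Q+u\,e_{Q^+}+(\text{terms of level}<h(Q)),\tag{3.5}$$
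where the second term is omitted if $Q^+$ is undefined. Indeed, there are only two other possible contributions. One is a multiple of $e_{E_{k+2}}$, when $Q=E_k$. The other is $-u\,e_{\hat P}$, when $P^+=\hat Q$, and it has smaller level by (3.4).

So $M$ is triangular for a suitable ordering, and $\det M=\pm T^N$ with $N=\sum_i l(\Delta_i)$.

Let $V$ and $V'$ be the cokernels of $M$ and $M'$ at $u=1$. They are $\mathbb C[T]$-modules.

**Claim 1.** $V\cong\bigoplus_i\mathbb C[T]/(T^{l(\Delta_i)})$.

Grade by the set of cuspidal representations: $e_Q$ has degree $a(Q)$, and $T$ multiplies degrees by $\nu$. By (3.3), every term $T^le_Q\wedge e_{Q'}$ of $S$ satisfies $a(Q)\nu^l=a(Q')^*$. This condition is symmetric in $Q$ and $Q'$. Hence every column is homogeneous, and $V$ is graded.

Filter $V$ by level. The matrix $M$ is block triangular with nonsingular diagonal blocks, so the successive quotients are the cokernels of these blocks. An inserted step contributes $0$. By (3.5), level $i$ contributes $\mathbb C[T]/(T^{l(\Delta_i)})$, generated in degree $a(\Delta_i)$.

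Lift this generator to a homogeneous element $v$. Then $T^{l(\Delta_i)}v$ lies in the preceding term of the filtration. By our ordering of the segments, that term is generated in degrees of real part at most $\mathrm{Re}\,a(\Delta_i)$. Hence $T^{l(\Delta_i)}v=T^{l(\Delta_i)}w$ for some $w$ in that term. The element $v-w$ splits the extension. This proves Claim 1.

**Claim 2.** $\dim V'=N\pm d$.

Since $S$ is alternating of odd size, its adjugate is symmetric of rank at most one. Therefore
$$\det M'\cdot\det M''=(\det M)^2=T^{2N}\quad\text{in }\mathbb C[T,u].$$
So $\det M'$ does not depend on $u$. At $u=0$, the matrix $M'$ is a direct sum of $2\times2$ blocks and one tridiagonal block of even size $K$. Thus $\det M'=T^{2N'}$, where
$$N'=\sum_{\text{pairs}}l(P)+l(E_1)+l(E_3)+\dots+l(E_{K-1}).$$
By (3.2), $2N'-N=\pm d$. This proves Claim 2.

### Step 4. Counting

For a finitely generated $\mathbb C[T]$-module $X$, put $\kappa_j(X)=\dim T^{j-1}X/T^jX$. By Claim 1, $\kappa_j(V)=\kappa_j$. The invariant factors of a nonsingular alternating matrix over a principal ideal domain occur in pairs. So every $\kappa_j(V')$ is even.

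The matrices $M$ and $M'$ have all columns but one in common. Let $X$ be the cokernel of the common columns, at $u=1$. Both $V$ and $V'$ are quotients of $X$ by cyclic submodules. For a cyclic submodule $C$,
$$\kappa_j(X)-\kappa_j(X/C)=\dim\frac{C\cap T^{j-1}X}{C\cap T^jX}\in\{0,1\}.$$
Hence $|\kappa_j-\kappa_j(V')|\le1$, and this difference vanishes when $\kappa_j$ is even. Summing over $j$ gives
$$|d|=|\dim V-\dim V'|\le\#\{j:\kappa_j\text{ odd}\}=\mathrm{odd}(\lambda(\pi)).$$

### Sharpness

Let $m_1\ge\dots\ge m_k$ be the transpose of $\lambda$. Take $\omega=1$ and a character $x$ with $x^2\notin\nu^{\mathbb Z}$. Starting from $x$, take steps $E_1,\dots,E_k$ of lengths $m_1,\dots,m_k$, alternately up and down.

The up steps are nested, and so are the down steps. The two families lie on different cuspidal lines. So no two of these segments are linked, and
$$\pi=Z(E_k)\times\dots\times Z(E_1)$$
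is irreducible with $\lambda(\pi)=\lambda$. By Lemma 1(i) it is $(x,x\nu^d)$-distinguished, where $d=m_1-m_2+m_3-\cdots=\mathrm{odd}(\lambda)$. ∎

## 4. Proof of Theorem B

From now on $\omega=1$. Let $\mathcal K$ be the Grothendieck group of Langlands parameters modulo the subgroup generated by the symplectic ones. It has one summand $\mathbb Z$ for each pair $\{\phi,\phi^\vee\}$ of non-self-dual irreducible parameters, and one summand $\mathbb Z/2$ for each orthogonal irreducible parameter. So $[\phi^\vee]=-[\phi]$, and a parameter has class zero if and only if it is symplectic.

For $y=x\nu^d$ with $d\ge0$, put
$$I(x,y)=\sum_{j=1}^d[x\nu^{j-1/2}]\in\mathcal K,\qquad I(y,x)=-I(x,y).$$
Then $I(x,z)+I(z,y)=I(x,y)$ and $I(x^{-1},y^{-1})=I(x,y)$.

**Proposition 5.** *If the standard module $\Pi(\mathfrak m)$ is $(x,y)$-distinguished, then $[\phi(\mathfrak m)]=I(x,y)$.*

Call $(\mathfrak m,x,y)$ a *triple* if $\Pi(\mathfrak m)$ is $(x,y)$-distinguished. Its *defect* is $[\phi(\mathfrak m)]-I(x,y)$. It is *$c$-bounded* if $x$, $y$ and all ends of segments of $\mathfrak m$ have real part in $[-c,c]$.

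By (2.1), $(\mathfrak m,x^{-1},y^{-1})$ is a triple with the same defect. By (F2) and (2.1), $(\mathfrak m^\vee,y,x)$ is a triple with the opposite defect. We call it the *dual* triple.

**Lemma 6 (removal).** *Let $(\mathfrak m,x,y)$ be a $c$-bounded triple, and let $\Delta\in\mathfrak m$ satisfy $\mathrm{Re}\,b(\Delta)=c$. Assume that $\Delta$ is a singleton or that $|\mathrm{Re}\,y|<c$. Then there is a $c$-bounded triple $(\mathfrak m',x,y')$ with the same defect and with $\mathfrak m'\subset\mathfrak m-\Delta$. If $|\mathrm{Re}\,y|<c$, then $y'=y$.*

*Proof.* We have $\Pi(\mathfrak m)=L(\Delta)\times\Pi(\mathfrak m-\Delta)$. Apply Lemma 1(ii). Then $A=L(\Delta^{\rm up})$ is $(z,y)$-distinguished and $B=L(\Delta^{\rm low})$. There are three cases.

*Case 1: $\Delta^{\rm up}$ is empty.* Then $z=y$, and $L(\Delta^\vee)$ is a quotient of $B'=\prod_jL(\Delta_j^{\rm up})$, where the $\Delta_j$ are the segments of $\mathfrak m-\Delta$. Taking upper parts preserves upper ends, so $B'$ is a standard module. Therefore exactly one $\Delta_j^{\rm up}$ is nonempty, and it equals $\Delta^\vee$.

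Its lower end has real part $-c$, so it is all of $\Delta_j$. Thus $C=\Pi(\mathfrak m-\Delta-\Delta^\vee)$ is $(x,y)$-distinguished, and the defect is unchanged.

*Case 2: $A$ is a representation of $G_r$ with $r\ge2$.* By (F4), $z=y$ and $\phi_A$ is symplectic. In particular $\Delta^{\rm up}$ is self-dual, so its lower end has real part $-c$. Hence $\Delta^{\rm up}=\Delta$. The triple $(\mathfrak m-\Delta,x,y)$ has the same defect.

*Case 3: $A$ is a character $\xi$ of $G_1$.* Then $(z,y)$ is $(\xi\nu^{-1/2},\xi\nu^{1/2})$ or $(\xi^{-1}\nu^{1/2},\xi^{-1}\nu^{-1/2})$. So $|\mathrm{Re}\,y|=c$, and the hypothesis forces $\Delta=\{\xi\}$. Since $I(z,y)=[\xi]$ and $z=a(\Delta)^{\pm1}$, the triple $(\mathfrak m-\Delta,x,z)$ has the required properties. ∎

**Lemma 7 (insertion).** *Let $J$ be a segment of characters. Suppose that no segment of $\mathfrak m$ has lower end $b(J)$. Then $Z(J)\times\Pi(\mathfrak m)$ is a quotient of $\Pi\big(\mathfrak m+\sum_{\xi\in J}\{\xi\}\big)$.*

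*Proof.* We use induction on $l(J)$, the empty case being trivial. Write $\Pi(\mathfrak m)=\Pi(\mathfrak m_1)\times\Pi(\mathfrak m_2)$, where $\mathfrak m_1$ consists of the segments $\Delta$ with $\mathrm{Re}\,b(\Delta)\ge\mathrm{Re}\,b(J)$. By (F3) and the hypothesis, $Z(J)$ commutes with each factor of $\Pi(\mathfrak m_1)$.

Let $\xi$ be the top element of $J$, and put $J^-=J\smallsetminus\{\xi\}$. Since $Z(J)$ is a quotient of $\xi\times Z(J^-)$, the representation $Z(J)\times\Pi(\mathfrak m)$ is a quotient of
$$\Pi(\mathfrak m_1)\times\xi\times Z(J^-)\times\Pi(\mathfrak m_2).$$
All lower ends in $\mathfrak m_2$ have real part less than $\mathrm{Re}\,b(J)-1$. So the induction hypothesis applies to $J^-$ and $\mathfrak m_2$. The resulting product is in standard order. ∎

*Proof of Proposition 5.* Choose a finite union $\mathcal E=-\mathcal E$ of cosets of $\mathbb Z$ in $\mathbb R$ that contains the real parts of $x$, $y$ and all ends of $\mathfrak m$. All operations below keep these real parts in $\mathcal E$. Let $c\in\mathcal E$ be the least number for which the triple is $c$-bounded.

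Suppose $c>\frac12$. Perform the following three operations. Each preserves the defect, $c$-boundedness and $|\mathrm{Re}\,x|$.

1. Use Lemma 6 to remove all singletons whose upper end has real part $c$.

2. If now $|\mathrm{Re}\,y|=c$, arrange by (2.1) that $\mathrm{Re}\,y=-c$. Put $y'=y\nu^{\lceil 2c\rceil-1}$. Then
$$-c<\mathrm{Re}\,y'<c,\qquad\mathrm{Re}\,y'\ge c-1.$$
Let $J$ be the segment with ends $y$ and $y'$. By Lemma 1(i), $Z(J)\times\Pi(\mathfrak m)$ is $(x,y')$-distinguished. A segment of $\mathfrak m$ with lower end $y'$ would be a singleton of the kind just removed. So Lemma 7 applies, and we replace the triple by $\big(\mathfrak m+\sum_{\xi\in J}\{\xi\},\,x,\,y'\big)$.

3. Now $|\mathrm{Re}\,y|<c$. Use Lemma 6 to remove all segments whose upper end has real part $c$. This does not change $x$ or $y$.

Next pass to the dual triple, perform operations 1–3 on it, and dualize back. We now have $|\mathrm{Re}\,x|,|\mathrm{Re}\,y|<c$, and no lower end has real part $-c$. Perform operation 3 once more; it only removes segments. The resulting triple has the original defect and is $c'$-bounded for some $c'<c$ in $\mathcal E$.

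Since $\mathcal E$ is discrete, after finitely many repetitions we reach $c\le\frac12$. Every remaining segment is then a singleton with upper end of real part $\frac12$, and Lemma 6 removes them all. For $\mathfrak m=\emptyset$ we have $x=y$, so the defect is zero. ∎

*Proof of Theorem B.* Put $d=p-q$. The standard module of $\pi$ is distinguished, so Proposition 5 gives $[\phi_\pi]=[\phi_{\alpha_d}]$. It remains to see that $\phi_{\alpha_d}$ is a summand of $\phi_\pi$. The complement will then have class zero, and so be symplectic. For this we use the known link with the theta correspondence (compare [G]). We may assume $q\ge1$.

The representation $\pi_0=\alpha^{-1}\pi$ has a nonzero $G_p$-invariant functional. So $\pi_0^\vee$ is a quotient of $C_c^\infty(G_n/G_p)$. The space $G_n/G_p$ is the closed subset $\{(A,B):BA=1\}$ of $M_{n\times q}\times M_{q\times n}$. Hence $\pi_0^\vee$ is a quotient of $C_c^\infty(M_{n\times q}\times M_{q\times n})$.

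Fourier transform in $B$ identifies this $G_n$-module with the unitarily normalized Weil representation of $G_n\times G_{2q}$. So the big theta lift of $\pi_0^\vee$ to $G_{2q}$ is nonzero. It has finite length [MVW, Chapter 3], and hence has an irreducible quotient $\sigma$.

Mínguez's theorem [Mi, Théorème 1] says that, for $n\geq 2q$, the unique irreducible representation of $G_n$ corresponding to $\sigma$ has parameter $\phi_\sigma^\vee\oplus\phi_{1_{n-2q}}$. Therefore $\phi_\pi$ contains $\phi_{\alpha_d}$. ∎

## 5. Proof of Theorem C

### Sufficiency

We first show that a representation $\sigma$ of symplectic type is $(x,x)$-distinguished for every $x$. It is a product of factors $U(\delta,l)\times U(\delta,l)^\vee$ and factors $U(\delta,l)$ with $\phi_\delta$ symplectic. By Lemma 1(i) we may treat these separately. Lemma 2 covers the first kind.

For the second kind we follow the strategy of [Y]. By (F4) and Lemma 2, the standard module $\Pi(\Delta_1+\dots+\Delta_l)$ of $U(\delta,l)$ is $(x,x)$-distinguished. By [LM, Theorem 1], its maximal proper submodule is a sum of standard modules $\Pi(\mathfrak m_i)$. Here $\mathfrak m_i$ is obtained by replacing $\Delta_i$ and $\Delta_{i+1}$ by their union and their intersection.

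Write $\phi_\delta=\phi_\rho\boxtimes S_a$, where $S_a$ is the $a$-dimensional irreducible representation of $\mathrm{SL}_2(\mathbb C)$. The union occurs once in $\mathfrak m_i$. Its parameter is a twist of the orthogonal parameter $\phi_\rho\boxtimes S_{a+1}$ by a real power of $\nu$. No other segment of $\mathfrak m_i$ has the same length, so $\phi(\mathfrak m_i)$ is not symplectic. By Proposition 5 the period vanishes on every $\Pi(\mathfrak m_i)$. It therefore descends to $U(\delta,l)$.

By Lemma 1(i), it remains to show that $\tau$ is $(\alpha\nu^{-d/2},\alpha\nu^{d/2})$-distinguished. This is clear in case (a).

In case (b), put $e=d+|s|$. For $l\in e+2\mathbb Z_{\ge0}$, the character $\eta_l$ is both $(\eta\nu^{-e/2},\eta\nu^{e/2})$-distinguished and $(\eta\nu^{e/2},\eta\nu^{-e/2})$-distinguished. Use these two properties alternately in Lemma 1(i). The parity condition on $k$ gives the required endpoints.

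### Necessity

Let $\pi^-$ be the highest shifted derivative of the unitary representation $\pi$. It is irreducible and unitary, and it is obtained by replacing each $U(\delta,l)$ by $U(\delta,l-1)$ (see [LM]).

We use Bernstein's criterion [Be, §7.3]: if $k\geq1$ is smaller than the order of the highest derivative, then the central character of every irreducible subquotient of $\pi^{[k]}$ has strictly positive real part.

Say that $\pi$ has *type $(\alpha,d)$* if it is $(H_{p,q},\mu_\alpha)$-distinguished with $p-q=d$. The types $(\alpha,d)$ and $(\alpha^{-1},-d)$ coincide. An irreducible representation of type $(\alpha,d)$ has central character $\alpha^d$. So $\alpha$ is unitary if $d>0$. If $d=0$, we may assume $\mathrm{Re}\,\alpha\ge0$.

We argue by induction on $n$, the case $n=0$ being trivial. By Lemma 3, an irreducible subquotient of some $\pi^{[k]}$ has type $(\alpha,d-1)$ or $(\alpha\nu^{-1/2},d)$. The real part of its central character is
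$$(d-1)\,\mathrm{Re}\,\alpha\qquad\text{or}\qquad d\,(\mathrm{Re}\,\alpha-\tfrac12).$$
Both numbers are $\le0$. By Bernstein's criterion the subquotient is $\pi^-$, and so the real part is zero. Consequently:

* if $d>0$, then $\pi^-$ has type $(\alpha,d-1)$;
* if $d=0$ and $\mathrm{Re}\,\alpha>0$, then $\pi^-$ has type $(\alpha\nu^{-1/2},0)$;
* if $d=0$ and $\mathrm{Re}\,\alpha=0$, then $\pi^-$ has type $(\alpha\nu^{-1/2},0)$ or $(\alpha^{-1},1)$.

Put $c_l=[\phi_l(\pi)]\in\mathcal K$. In these terms, condition (a) says that $c_l=0$ for $l\neq d$, and that $c_d=[\alpha]$ if $d>0$. Condition (b) says that:

* each $c_l$ lies in $\{0,[\eta]\}$;
* $c_l=0$ unless $l\in d+|s|+2\mathbb Z_{\ge0}$;
* $\sum_lc_l$ equals $[\eta]$ if $d>0$, and equals $0$ if $s\ne0$.

When $(\alpha,d)$ has the form required in (b), condition (a) is a special case of (b).

The induction hypothesis for $\pi^-$ describes $c_l$ for $l\ge2$. Theorem B then determines $c_1$, through the identity
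$$c_1+\sum_{l\ge2}c_l\langle l\rangle=[\alpha]\langle d\rangle,\qquad\text{where }[\phi]\langle l\rangle=\sum_{j=1}^{l}[\phi\nu^{j-(l+1)/2}].\tag{5.1}$$
The operation $\langle l\rangle$ is well defined on $\mathcal K$. For $\eta^2=1$ we have $[\eta]\langle l\rangle=l[\eta]$ and $2[\eta]=0$. There are four cases.

**Case 1: $d>0$ and $\alpha^2\ne1$.** Condition (a) holds for $\pi^-$. If $d\ge2$, then $c_d=[\alpha]$ and the other $c_l$ with $l\ge2$ vanish, so (5.1) gives $c_1=0$. If $d=1$, then $c_l=0$ for $l\ge2$, and (5.1) gives $c_1=[\alpha]$. So (a) holds.

**Case 2: $d>0$ and $\alpha=\eta$ with $\eta^2=1$.** For $l\ge2$ we have $c_l\in\{0,[\eta]\}$, and $c_l=0$ unless $l\in d+2\mathbb Z_{\ge0}$. If $d\ge2$, then also $\sum_{l\ge2}c_l=[\eta]$, and (5.1) gives $c_1=0$. If $d=1$, then (5.1) reads $\sum_{l\ge1}c_l=[\eta]$. So (b) holds.

**Case 3: $d=0$ and $\alpha=\eta\nu^{s/2}$ with $s\in\mathbb Z_{\ge0}$.** For $l\ge2$ we have $c_l\in\{0,[\eta]\}$, and $c_l=0$ unless $l\in s+2\mathbb Z_{\ge0}$. When $s=0$, this holds for both possible types of $\pi^-$.

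If $s=0$, then (5.1) gives $c_1=0$. If $s=1$, it reads $\sum_{l\ge1}c_l=0$. If $s\ge2$, then $\sum_{l\ge2}c_l=0$ by induction, and (5.1) gives $c_1=0$. So (b) holds.

**Case 4: $d=0$ and $\alpha^2\notin\nu^{\mathbb Z}$.** If $\pi^-$ has type $(\alpha\nu^{-1/2},0)$, then $c_l=0$ for $l\ge2$. Hence $c_1=0$, and (a) holds.

Otherwise $\alpha$ is unitary, $c_2=[\alpha^{-1}]$, and $c_l=0$ for $l>2$. Then (5.1) gives
$$c_1=[\alpha\nu^{1/2}]+[\alpha\nu^{-1/2}].$$
These two terms do not cancel, because $\alpha^2\ne1$. But all constituents of $\phi_1(\pi)$ have exponents in $(-\frac12,\frac12)$. So this alternative does not occur. ∎

### Proof of Corollary D

Choose $\alpha=\nu^t$ with $t\in\mathbb R\smallsetminus\frac12\mathbb Z$ such that $L(s,\alpha\pi)$ has no pole at $s=\frac12$.

For an irreducible representation $\pi'$ of $G_{2m}$ and a character $\beta$, Gan [G, Theorem 3.1] identifies $\mathrm{Hom}_{H_{m,m}}(\pi',\beta_m\otimes1)$ with the space of $\beta$-twisted Shalika functionals on the big theta lift $\Theta(\pi'^\vee)$ to $G_{2m}$. By [FSX], this lift is $\pi'$ when $L(s,\pi')$ has no pole at $\frac12$.

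Take $\pi'=\alpha\pi$ and $\beta=\alpha^2$. It follows that $\pi$ has a Shalika model if and only if it is $(H_{m,m},\mu_\alpha)$-distinguished. For this $\alpha$, only case (a) of Theorem C can occur. ∎
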